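\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\G}{\mathcal{G}}

\title{\texorpdfstring{$L_p$}{Lp} Pattern Matching in a Stream, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1\pm\eps)$-approximation of the $L_p$ distance between a pattern of length $n$ and each window of a text, when both arrive as streams. Starikovskaya, Svagerka and Uzna\'nski [APPROX'20] gave sublinear-space algorithms for all $0\le p\le 2$. Their theorem has six cases, and its proof uses four encodings of text blocks and three kinds of sketches.

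We give a short proof with one encoding and one sketch, both for $p=2$. Every other $p$ reduces to this case by a random map of the characters to integers. Beyond elementary probability, the only tool is fast convolution. The proof also gives a stronger bound: $\tO(\eps^{-2}\sqrt n)$ space and $\tO(\eps^{-2})$ time per character for every $0\le p\le 2$.
\end{abstract}

\section{Introduction}
Approximate pattern matching asks how far a pattern $P$ of length $n$ is from each \emph{window} of a text $T$, that is, from each of its subwords of length $n$. Over an integer alphabet, the usual measures are the $L_p$ distances.

\begin{definition}[Moments and distances]
For $p\ge0$ and a vector $X$, let $F_p(X)=\sum_j|X[j]|^p$, where $0^0=0$. The \emph{$L_p$ distance} between words $U,V$ of equal length is $F_p(U-V)^{1/p}$ if $p>0$, and the Hamming distance $F_0(U-V)$ if $p=0$.
\end{definition}

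We index words from $0$ and write $X[i,j)$ for $X[i]\ldots X[j-1]$. The exponent $p$ is a constant, $0<\eps\le1/2$, and $\tO$ hides factors polylogarithmic in $n$. The text has length $2n$; a longer one can be covered by overlapping pieces of this length.

\subparagraph*{Offline setting.}
Since the work of Fischer and Paterson~\cite{FP}, the main tool has been the fast Fourier transform. It convolves two sequences of $m$ integers of $\Oh(\log n)$ bits exactly, in $\tO(m)$ time and space. This gives all $L_2$ distances in $\tO(n)$ time, and all Hamming~\cite{Abr} or $L_1$~\cite{ALPU,CCI} distances in $\tO(n^{3/2})$ time. Karloff~\cite{Kar} approximated Hamming distances by mapping the alphabet randomly to $\{0,1\}$. Studen\'y and Uzna\'nski~\cite{SU} approximated $L_p$ distances in $\tO(n/\eps)$ time. Uzna\'nski~\cite{U20} treated $p=0,1$ by embedding the characters in Euclidean space and sketching the result.

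\subparagraph*{Streaming setting.}
Here the algorithm knows $n$, reads $P$ once, and then reads $T$ once. It must answer for each window as soon as the window is complete. All of its memory counts as space, and its \emph{time per arrival} is the worst-case time spent on a character of $T$. We use a RAM with $\Oh(\log n)$-bit words that can draw uniform integers from a given range.\footnote{With fair coins, $\Oh(\log n)$ rounds of rejection sampling implement a draw with high probability.} Correctness \emph{w.h.p.}\ means that all answers are correct with probability $1-n^{-C}$, for any chosen constant $C$.

Clifford and Starikovskaya~\cite{CS} approximated the Hamming distance in $\tO(\eps^{-5}\sqrt n)$ space. Starikovskaya, Svagerka and Uzna\'nski~\cite{SSU} improved this bound and extended it to $0\le p\le2$. If the pattern may be preprocessed offline, less space suffices for some $p$. Chan et al.~\cite{CGKKP} use $\tO(\eps^{-3/2}\sqrt n)$ space for $p=0$, and Uzna\'nski~\cite{U26} uses $\min\{\eps^{-8/5}n^{2/5},\eps^{-1}\sqrt n\}\cdot n^{o(1)}$ space for $p=0,1$. Their times per arrival are $\tO(\eps^{-3})$ and $\eps^{-2}n^{o(1)}$, respectively. For general $p$, the only earlier proof we know is that of~\cite{SSU}.

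\subsection{Our results}
We give a new proof of the main theorem of~\cite{SSU}.

\begin{theorem}[\cite{SSU}]\label{th:SSU}
Let $P$ and $T$ be words over $\Sigma=\{1,\ldots,\sigma\}$, where $2\le\sigma=n^{\Oh(1)}$. A streaming algorithm can $(1\pm\eps)$-approximate the $L_p$ distance between $P$ and every window of $T$, w.h.p., within the following bounds, where $\kappa=\frac{2p-1}{1-p}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & Exponent & Space & Time per arrival\\ \hline
1. & $p=0$ & $\tO(\eps^{-2}\sqrt n+\log\sigma)$ & $\tO(\eps^{-2})$\\
2. & $p=1$ & $\tO(\eps^{-2}\sqrt n+\log^2\sigma)$ & $\tO(\sqrt n\log\sigma)$\\
3. & $0<p<1/2$ & $\tO(\eps^{-2}\sqrt n+\log^2\sigma)$ & $\tO(\eps^{-2}\sqrt n)$\\
4. & $p=1/2$ & $\tO(\eps^{-2}\sqrt n+\log^2\sigma)$ & $\tO(\eps^{-3}\sqrt n)$\\
5. & $1/2<p<1$ & $\tO(\eps^{-2}\sqrt n+\log^2\sigma)$ & $\tO(\sigma^{\kappa}\eps^{-2-3\kappa}\sqrt n)$\\
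6. & $1<p\le2$ & $\tO(\eps^{-2-p/2}\sqrt n\log^2\sigma)$ & $\Oh(\eps^{-p/2}\sqrt n+\eps^{-2}\log\sigma)$
\end{tabular}
\end{center}
\end{theorem}

We derive it from one bound that holds for all exponents.

\begin{theorem}\label{th:main}
For every $0\le p\le2$, the task of Theorem~\ref{th:SSU} can be solved in $\tO(\eps^{-2}\sqrt n)$ space and $\tO(\eps^{-2})$ time per arrival.
\end{theorem}

This improves the space for $p>1$. It also answers, for $p\le 2$, the two questions that close~\cite{SSU}: the time needs neither a power of $\sigma$ nor a factor $\sqrt n$.

The analysis in~\cite[Section~4]{SSU} incurs an additive $\tO(\eps^{-2})$ in the time of item~2 and polylogarithmic factors in the time of item~6. With these allowances, Theorem~\ref{th:main} contains all six items. We prove the items exactly as stated, which takes a short extra argument when $\eps$ is so small that linear space is allowed (Section~\ref{sec:small}).

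\subsection{Techniques}
As in~\cite{CS,SSU}, we cut the text into blocks of length $b=\lceil\sqrt n\rceil$ and split each window at the end of its first block. A \emph{prefix encoding} handles the short first part, and a \emph{suffix sketch} handles the rest. We ask much less of these two components than earlier proofs do.

\begin{definition}[Estimator]
A random variable $Z$ is an \emph{estimator} of a number $d\ge0$ if $\E Z=d$ and $\E Z^2\le25d^2$.
\end{definition}

By Minkowski's inequality, a sum of estimators is an estimator of the sum, whether or not they are independent. We build estimators for $p=2$ only, with no reference to $\eps$. For the prefix, we replace the block by a well-fitting shift of the pattern and cancel the resulting bias with one sampled character (Section~\ref{sec:prefix}). For the suffix, we keep one signed sum (Section~\ref{sec:suffix}). A random map $g$ of the alphabet, which for $0<p<2$ is a single sine or cosine wave, makes $(g(x)-g(y))^2$ proportional to $|x-y|^p$ on average (Section~\ref{sec:proj}).

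We repeat and average only at the very end, with a fresh $g$ in each trial (Section~\ref{sec:proof}). The reduction and the sketching thus share one factor $\eps^{-2}$. This removes the need for the other tools of~\cite{SSU}: $k$-mismatch matching with don't cares, the embedding into Hamming space, range-summable hashing, and $p$-stable sketches with a pseudorandom generator.

The ingredients have known sources. Describing a block through logarithmically many alignments of the pattern is an idea of~\cite{CS}, also used in~\cite{SSU}. The suffix sketch is one row of the super-sketch of~\cite{CS}, a product version of the sketch of Alon, Matias and Szegedy~\cite{AMS} (see also~\cite{BCLMO}). Sampling a coordinate in proportion to its square is a standard way to estimate an inner product~\cite{FKV,CHW}, and~\cite{U26} applies it to the Fourier coefficients of the pattern. The integral behind $g$ is classical~\cite{vNS}, and sampling one frequency from such an integral is the method of random Fourier features~\cite{RR}. Our contribution is the one-sample prefix encoding and the way these parts are combined.

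\section{Prefix encodings}\label{sec:prefix}
In this section and the next, characters are integers of absolute value $n^{\Oh(1)}$. For a word $B$ of length $b$ and $1\le\ell\le b$, let
\[
f_B(\ell)=F_2\bigl(B[b-\ell,b)-P[0,\ell)\bigr).
\]
Expanding the squares turns $f_B$ into two partial sums and a convolution. Hence all its values can be computed from $B$ and $P[0,b)$ in $\tO(b)$ time and space. They will be needed about $n$ arrivals later, so we must compress them.

\begin{definition}[Prefix encoding]
Scan $\ell=b,b-1,\ldots,1$. Make $b$ an \emph{anchor}, and make a later $\ell$ an anchor if $f_B(\ell)<f_B(a)/2$, where $a$ is the most recent anchor. For an anchor $a$, let $W_a$ be the word $P[0,a)$ preceded by $b-a$ zeros. Put $r_j=B[j]-W_a[j]$ for $b-a\le j<b$, so that $\sum_jr_j^2=f_B(a)$.

For each anchor, the \emph{prefix encoding} of $B$ stores $a$ and $f_B(a)$. If $f_B(a)>0$, it also stores one pair $(J,B[J])$, where $J$ is drawn with $\Pr[J=j]=r_j^2/f_B(a)$.
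\end{definition}

\begin{lemma}\label{lm:prefix}
The prefix encoding of $B$ occupies $\Oh(\log n)$ words. Given $P[0,b)$, we can compute the encoding from $B$, and estimators of $f_B(1),\ldots,f_B(b)$ from the encoding, in $\tO(b)$ time and space.
\end{lemma}
\begin{proof}
The values of $f_B$ are non-negative integers bounded by $n^{\Oh(1)}$, so there are $\Oh(\log n)$ anchors. Each sample is drawn in $\Oh(b)$ time. To decode, we first compute $f_{W_a}$ for every anchor $a$, which requires only $P[0,b)$.

Fix $\ell$, and let $a$ be the smallest anchor with $a\ge\ell$. By construction, $f_B(a)\le2f_B(\ell)$. Put $d_j=B[j]-P[j-b+\ell]$, and let all sums below run over $b-\ell\le j<b$. Then
\[
f_B(\ell)-f_{W_a}(\ell)=\sum_j d_j^2-\sum_j(d_j-r_j)^2=\sum_j r_j(2d_j-r_j).
\]
Let $\Delta=f_B(a)\,(2d_J-r_J)/r_J$ if $f_B(a)>0$ and $J\ge b-\ell$, and let $\Delta=0$ otherwise. We return $Y=f_{W_a}(\ell)+\Delta$, which takes constant time since $B[J]$ is stored. We have $\E\Delta=\sum_jr_j(2d_j-r_j)$, so $\E Y=f_B(\ell)$. Moreover,
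\[
\Var\,Y\le\E\Delta^2\le f_B(a)\sum_j(2d_j-r_j)^2\le f_B(a)\bigl(8f_B(\ell)+2f_B(a)\bigr)\le24f_B(\ell)^2.\qedhere
\]
\end{proof}

\section{Suffix sketches}\label{sec:suffix}
The sketch uses only $2b$ random signs, so we can afford to store them all.

\begin{definition}[Suffix sketch]
Let $\alpha_0,\ldots,\alpha_{b-1},\beta_0,\ldots,\beta_{b-1}$ be independent uniform signs. Pad a word $X$ of length at most $b^2$ with zeros on the right, and cut it into blocks $X_0,\ldots,X_{b-1}$ of length $b$. The \emph{suffix sketch} of $X$ is the number
\[
S(X)=\sum_u\alpha_u\,s(X_u),\qquad\text{where}\quad s(B)=\sum_v\beta_vB[v].
\]
\end{definition}

\begin{lemma}\label{lm:suffix}
$S(X)^2$ is an estimator of $F_2(X)$.
\end{lemma}
\begin{proof}
For a fixed vector $y$, expanding the powers gives $\E\langle\alpha,y\rangle^2=\norm{y}_2^2$ and $\E\langle\alpha,y\rangle^4\le3\norm{y}_2^4$. The same holds for $\beta$. Averaging first over $\alpha$ and then over $\beta$, we get $\E S(X)^2=\sum_u\E s(X_u)^2=F_2(X)$. In the same way, using the Cauchy--Schwarz inequality,
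\[
\E S(X)^4\le3\sum_{u,u'}\E\bigl[s(X_u)^2s(X_{u'})^2\bigr]\le9\sum_{u,u'}F_2(X_u)F_2(X_{u'})=9F_2(X)^2.\qedhere
\]
\end{proof}

\section{Projections of the alphabet}\label{sec:proj}
The reduction to $p=2$ rests on the fact that, for $0<p<2$, the integral $\int_0^\infty(1-\cos\lambda z)\lambda^{-1-p}\,d\lambda$ is proportional to $|z|^p$. Only $\Oh(\log n)$ scales of $\lambda$ matter, so we can pick one at random.

\begin{lemma}\label{lm:proj}
Let $0\le p\le2$ and $1/\eps=n^{\Oh(1)}$. There are a number $\gamma=\Omega(1)$ and a list $\G$ of $n^{\Oh(1)}$ maps $g:\Sigma\to\mathbb Z$ such that, for all $x,y\in\Sigma$,
\begin{enumerate}
\item[(a)] the average of $(g(x)-g(y))^2$ over $g\in\G$ is $(1\pm\Oh(\eps))\,\gamma|x-y|^p$;
\item[(b)] $(g(x)-g(y))^2\le\Oh(\log n)\,\gamma|x-y|^p$ for every $g\in\G$.
\end{enumerate}
Each value $g(x)$ has $\Oh(\log n)$ bits and is computable in $\tO(1)$ time from $x$ and the index of $g$. If $p>1$, then $|\G|=\tO(1/\eps)$.
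\end{lemma}
\begin{proof}
For $p=2$, take the identity map and $\gamma=1$. For $p=0$, take one map for each set of bit positions, sending $x$ to the parity of its bits in that set. Exactly half of these maps separate any $x\ne y$, so $\gamma=1/2$ works.

Let $0<p<2$. Define $\phi(t)=e^{-pt}(1-\cos e^t)$ and $c=\int_{\mathbb R}\phi$. We have
\[
0\le\phi(t)\le2\min\{e^{-pt},e^{(2-p)t}\}\le2,\qquad|\phi'(t)|\le p\,\phi(t)+\min\{e^{(1-p)t},e^{(2-p)t}\}.
\]
By the first bound, $c$ is a positive constant,\footnote{Explicitly, $c=\pi/(2\Gamma(p+1)\sin(\pi p/2))$.} and some integer $L=\Oh(\log n)$ with $L\ge\ln\sigma$ satisfies $\int_{-L+\ln\sigma}^{L}\phi\ge c-\eps$. By the second, $\int_{-L}^{2L}|\phi'|\le V$ for some $V=n^{\Oh(1)}$, and we can take $V=\Oh(1)$ if $p>1$. Let $N=\lceil V/\eps\rceil$. For each of the $2LN$ multiples $t$ of $1/N$ in $[-L,L)$, take the two maps
\[
h(x)=e^{-pt/2}\cos(e^tx)\qquad\text{and}\qquad h(x)=e^{-pt/2}\sin(e^tx).
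\]

The claims are trivial for $x=y$, so let $z=|x-y|\ge1$. For a fixed $t$, the two values of $(h(x)-h(y))^2$ add up to
\[
2e^{-pt}\bigl(1-\cos(e^tz)\bigr)=2z^p\phi(t+\ln z).
\]
Hence each of them is at most $4z^p$, and the average over all $4LN$ maps is
\[
\frac{z^p}{2L}\cdot\frac1N\sum_t\phi(t+\ln z)=\frac{z^p}{2L}\,(c\pm2\eps).
\]
The last step holds because the Riemann sum is within $V/N\le\eps$ of $\int_{-L+\ln z}^{L+\ln z}\phi$, which lies in $[c-\eps,c]$.

It remains to round. Let $M=\lceil L/\eps\rceil$ and $\gamma=cM^2/(2L)$. Replace each $h$ by an integer-valued map $g$ with $|g(x)-Mh(x)|\le1$, obtained by evaluating $\exp$, $\cos$ and $\sin$ to $\Oh(\log n)$ bits. Then $(g(x)-g(y))^2$ differs from $M^2(h(x)-h(y))^2$ by at most $8Mz^{p/2}+4=\Oh(\eps\gamma z^p)$. This gives (a), and (b) follows because $4M^2=\Oh(L\gamma)$.
\end{proof}

\section{Proof of Theorems~\ref{th:SSU} and~\ref{th:main}}\label{sec:proof}
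\subsection{Euclidean (\texorpdfstring{$L_2$}{L2}) distance}

\begin{lemma}\label{lm:euclid}
For words whose characters are integers of absolute value $n^{\Oh(1)}$, a streaming algorithm can output an estimator of $F_2(T[i,i+n)-P)$ for every window, in $\tO(\sqrt n)$ space and $\tO(1)$ time per arrival.
\end{lemma}
\begin{proof}
Let $B_k=T[kb,kb+b)$. Suppose that the window $T[i,i+n)$ starts in $B_k$, and put $\ell=(k+1)b-i$ and $U=T[i+\ell,i+n)$. Then $1\le\ell\le b$ and
\[
F_2(T[i,i+n)-P)=f_{B_k}(\ell)+F_2(U-P[\ell,n)).
\]
We output $Y+\bigl(S(U)-S(P[\ell,n))\bigr)^2$, where $Y$ is the estimator of $f_{B_k}(\ell)$ from Lemma~\ref{lm:prefix}. Since $S$ is linear, Lemma~\ref{lm:suffix} shows that this is an estimator of the sum.

We now schedule the computation. While reading $P$, we store $P[0,b)$ and accumulate the $b$ sums $S(P[\ell,n))$.\footnote{Time on the pattern is not charged, but it too can be made $\tO(1)$ per character. The contribution of a block of $P$ to all $b$ sums is one convolution of length $\Oh(b)$, which can be spread over the next $b$ arrivals.} Let $q=\lfloor n/b\rfloor$; we may assume that $n$ is large enough for $q\ge4$. For each block $B_k$ of the text we do the following.
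\begin{enumerate}
\item While $B_k$ arrives, we buffer it and accumulate $s(B_k)$.
\item While $B_{k+1}$ arrives, we compute the prefix encoding of $B_k$ and then drop the buffer.
\item While $B_{k+q-2}$ arrives, we decode $B_k$ into its $b$ estimators and compute $\sum_{u=0}^{q-4}\alpha_us(B_{k+1+u})$.
\end{enumerate}
Each step takes $\tO(b)$ time, spread evenly over $b$ arrivals.

A window that starts in $B_k$ ends in $B_{k+q-1}$, $B_{k+q}$ or $B_{k+q+1}$. At that moment $Y$ is ready, and the sum from step~3 lacks at most four terms of $S(U)$. These come from the stored values $s(\cdot)$, the last one from the running sum of the current block. So the answer takes constant time. We discard the results of step~3 after $B_{k+q+1}$.

At any time we hold $\Oh(\log n)$ words for each of $\Oh(b)$ blocks, and a constant number of arrays of size $\tO(b)$.
\end{proof}

\subsection{Generic (\texorpdfstring{$L_p$}{Lp}) distance}\label{sec:generic}

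\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\eps<1/n$, we store the pattern and the window and evaluate each distance directly. This takes $n\log^{\Oh(1)}(1/\eps)=\Oh(\eps^{-2})$ time per arrival and fits in the space bound. So let $\eps\ge1/n$.

A \emph{trial} draws $g\in\G$ uniformly and runs Lemma~\ref{lm:euclid} on $g(P)$ and $g(T)$, applying $g$ to each character as it arrives. Fix a window $X$. Let $F=F_p(X-P)$ and $D=F_2(g(X)-g(P))$, and let $Z$ be the output of the trial. Summing Lemma~\ref{lm:proj} over the positions gives $\E D=(1\pm\Oh(\eps))\gamma F$ and $0\le D\le\Oh(\log n)\gamma F$. Given $g$, the variable $Z$ is an estimator of $D$. Therefore
\[
\E Z=(1\pm\Oh(\eps))\,\gamma F,\qquad\E Z^2\le25\,\E D^2=\Oh(\log n)\,(\gamma F)^2.
\]
By Chebyshev's inequality, the mean of $\Oh(\eps^{-2}\log n)$ independent trials is $(1\pm\Oh(\eps))\gamma F$ with probability at least $3/4$. By the Chernoff and union bounds, the median of $\Oh(\log n)$ such means has this accuracy for all windows w.h.p.

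We divide by $\gamma$ and, if $p>0$, take the $p$-th root. Scaling $\eps$ by a constant makes the result a $(1\pm\eps)$-approximation. It suffices to carry out the divisions and the root to $\Oh(\log n)$ bits, because either $F\ge1$, or $F=0$ and every trial outputs exactly $0$. In total we run $\Oh(\eps^{-2}\log^2n)$ trials in parallel, each in $\tO(\sqrt n)$ space and $\tO(1)$ time per arrival.
\end{proof}

\subsection{The six cases}\label{sec:small}
When linear space is allowed, we use two exact algorithms of Clifford, Efremenko, Porat and Porat~\cite{CEPP}, which for $p=1$ build on~\cite{ALPU,CCI}. We include the argument for completeness.

\begin{lemma}[\cite{CEPP}]\label{lm:online}
For characters of $\Oh(\log n)$ bits and in $\tO(n)$ space, $F_p(T[i,i+n)-P)$ can be computed exactly for every window, in $\tO(1)$ time per arrival if $p=2$ and in $\tO(\sqrt n)$ time per arrival if $p=1$.
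\end{lemma}
\begin{proof}
Cut $P$, from its right end, into pieces of lengths $1,1,2,4,\ldots$, the last one possibly shorter, and add up their contributions. The first two are handled directly. Any other piece has length at most $m$ and is followed by exactly $m$ characters of $P$, for some $m=2,4,8,\ldots$. Its contribution is thus needed only $m$ arrivals after it is determined. So, every $m/2$ arrivals, we match the piece offline against the last $2m$ text characters, and spread the work over the next $m/2$ arrivals.

For $p=2$, the offline task takes $\tO(m)$ time by convolution. For $p=1$, sort its $\Oh(m)$ characters by value and cut the list into $\Oh(\sqrt m)$ groups of size at most $\sqrt m$. Handle the $\Oh(m^{3/2})$ pairs within groups one by one. For a pattern character $x$ in a group and a text character $y$ outside it, $|x-y|=\pm(y-x)$, where the sign depends only on whether $y$ follows or precedes the group. Two convolutions per group sum these pairs, for a total time of $\tO(m^{3/2})$.
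\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SSU}]
Items 1, 3, 4 and 5 follow at once from Theorem~\ref{th:main}.

\textbf{Item 2.} If $\eps^{-2}\le\sqrt n$, use Theorem~\ref{th:main}. Otherwise $n<\eps^{-2}\sqrt n$, and Lemma~\ref{lm:online} applies.

\textbf{Item 6.} If $1/\eps\le n^{1/3}$, then $\eps^{-2}\le\eps^{-p/2}\sqrt n\cdot n^{-(p-1)/6}$. The last factor absorbs the logarithms in the time of Theorem~\ref{th:main}. If $n^{1/3}<1/\eps\le n$, run Lemma~\ref{lm:online} with exponent $2$ on $g(P)$ and $g(T)$ for all $\tO(1/\eps)$ maps $g\in\G$, and average the results. By Lemma~\ref{lm:proj}(a), this gives $(1\pm\Oh(\eps))\gamma F$, and we finish as in Section~\ref{sec:generic}. The time is $\tO(1/\eps)=\Oh(\eps^{-2})$, and the space is $\tO(n/\eps)$, where $n/\eps\le\eps^{-5/2}\sqrt n\le\eps^{-2-p/2}\sqrt n$. If $1/\eps>n$, direct evaluation takes $\Oh(\eps^{-2})$ time, as above.
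\end{proof}

\section{Conclusion}
The argument of Section~\ref{sec:generic} uses Lemma~\ref{lm:euclid} as a black box. Any streaming estimator for the squared Euclidean distance therefore yields an algorithm for every $0\le p\le2$, at the cost of a factor $\tO(\eps^{-2})$ in space and time. This leaves a question that involves neither $p$ nor $\eps$: can the space in Lemma~\ref{lm:euclid} be made polynomially smaller than $\sqrt n$? The results of~\cite{U26} suggest that it can, at least if the pattern is preprocessed offline.

\end{document}
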